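\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}


\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Schauder estimates for the fractional harmonic oscillator]{A short proof of the Schauder estimates for the fractional harmonic oscillator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the estimates of Stinga and Torrea for the positive and negative powers of $H=-\Delta+\abs{x}^2$ in the Hermite-H\"older spaces $C^{k,\alpha}_H$. All orders and both signs of the power follow from a bound on the first derivatives of the heat semigroup, a commutation rule and one integral. The original statements also include some cases in which the target space has integer order. We show that these are false, apart from one case in dimension one, which we prove.
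\end{abstract}

\maketitle

\section{Introduction}

Schauder estimates express that an elliptic operator of order $2\sigma$ lowers H\"older regularity by $2\sigma$, and that its inverse restores it. For $(-\Delta)^\sigma$ they can be found in \cite{Silvestre}. P. R. Stinga and J. L. Torrea \cite{ST} obtained them for the powers of the harmonic oscillator
$$H=-\Delta+\abs{x}^2\qquad\hbox{on }\Real^n,~n\geq1,$$
in spaces that measure smoothness and decay together. The purpose of this note is to give a short and direct proof of their two main theorems.

The derivatives adapted to $H$ are $A_{\pm i}=\pm\partial_{x_i}+x_i$, $1\leq i\leq n$. We call a product $D=A_{i_1}\cdots A_{i_m}$, $1\leq\abs{i_j}\leq n$, a \emph{word} of length $\abs{D}=m$. The identity is the word of length $0$. Note that
\begin{equation}\label{words}
x_i=\tfrac12(A_i+A_{-i}),\qquad\partial_{x_i}=\tfrac12(A_i-A_{-i}),\qquad H=\tfrac12\sum_{i=1}^n(A_iA_{-i}+A_{-i}A_i).
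\end{equation}

\begin{defn}[\cite{ST}]
Let $k\in\N_0$ and $0<\alpha\leq1$. Put
$$[w]_{M^\alpha}=\sup_x\,(1+\abs{x})^\alpha\abs{w(x)},\qquad[w]_{C^{0,\alpha}}=\sup_{x,\,h\neq0}\frac{\abs{w(x+h)-w(x)}}{\abs{h}^\alpha}.$$
The space $C^{k,\alpha}_H$, of \emph{order} $k+\alpha$, consists of the $u\in C^k(\Real^n)$ for which
$$\norm{u}_{C^{k,\alpha}_H}=\sum_{\abs{D}\leq k}[Du]_{M^\alpha}+\sum_{\abs{D}=k}[Du]_{C^{0,\alpha}}<\infty.$$
\end{defn}

As in \cite{ST}, the powers $H^\sigma$ are defined spectrally on the Schwartz class $\mathcal{S}$ and by duality on bounded functions, see Section \ref{Section:Operators}. In the next three statements $k,l\in\N_0$ and $0<\alpha\leq1$.

\begin{thmA}
Let $0<\sigma<1$ and $k+\alpha-2\sigma=l+\beta$, with $0<\beta<1$. If $u\in C^{k,\alpha}_H$, then $H^\sigma u\in C^{l,\beta}_H$ and
$$\norm{H^\sigma u}_{C^{l,\beta}_H}\leq C\norm{u}_{C^{k,\alpha}_H}.$$
\end{thmA}

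\begin{thmB}
Let $0<\sigma\leq1$ and $\alpha+2\sigma=l+\beta$, with $0<\beta<1$. If $u\in C^{0,\alpha}_H$, then $H^{-\sigma}u\in C^{l,\beta}_H$ and
$$\norm{H^{-\sigma}u}_{C^{l,\beta}_H}\leq C\norm{u}_{C^{0,\alpha}_H}.$$
\end{thmB}

Theorem A is item (A4) of \cite[Theorem A]{ST}, with a norm estimate. Items (A1), (A2) and (A3) there correspond to $(k,l)=(0,0)$, $(1,1)$ and $(1,0)$. Items (B1), (B2) and (B3) of \cite[Theorem B]{ST} correspond to $l=0,1,2$ in Theorem B. The order of the target must be positive for that space to be defined, and this is understood in (A3) and (A4).

The statements in \cite{ST} also allow $\beta=1$ in a few places, namely $2\sigma=\alpha$ in (A3), and $\alpha+2\sigma=1,2,3$ in (B1), (B2), (B3). With one exception, these cases are false. To describe what does hold, let $Z^{l+1}_H$ be the Zygmund class obtained from the definition of $C^{l,1}_H$ by replacing $[w]_{C^{0,1}}$ with
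$$[w]_Z=\sup_{x,\,h\neq0}\frac{\abs{w(x+h)+w(x-h)-2w(x)}}{\abs{h}}.$$

\begin{thmC}
Let $-1\leq\sigma<1$, $\sigma\neq0$, and $k+\alpha-2\sigma=l+1$.
\begin{enumerate}[({C}1)]
\item $H^\sigma$ is bounded from $C^{k,\alpha}_H$ into $Z^{l+1}_H$.
\item If $n=1$ and $\sigma=-1$, then $H^\sigma$ is bounded from $C^{k,\alpha}_H$ into $C^{l,1}_H$.
\item In all other cases there is $u\in C^{k,\alpha}_H$ such that $H^\sigma u\notin C^{l,1}_H$.
\end{enumerate}
\end{thmC}

Thus every case of Theorems A and B of \cite{ST} is either proved or disproved here.

Three observations make the proof short. First, moving $A_{\pm i}$ across a function of $H$ replaces $H$ by $H\pm2$. For fractional powers this creates new operators, but for $e^{-tH}$ it only creates the number $e^{\mp2t}$. Hence a first order estimate for $e^{-tH}$ gives the estimates of all orders. Second, one formula represents $H^\sigma$ for both signs of $\sigma$. Third, by \eqref{words} a bound for $A_{\pm i}w$ controls both $\nabla w$ and $\abs{x}w$, so the H\"older condition and the decay come from the same integral.

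Section \ref{Section:Abstract} contains that integral. In Section \ref{Section:Operators} we estimate the derivatives of $e^{-tH}$ and give the formula for $H^\sigma$. The theorems are deduced in Section \ref{Section:Proofs}, and the computations with Mehler's kernel are in Section \ref{Section:Lemmas}. Theorems A and B use only Propositions \ref{Prop:sum}, \ref{Prop:heat}, \ref{Prop:formula} and Lemma \ref{Lem:first}. The outside facts we need are Mehler's formula and the Hermite expansion of Schwartz functions.

Let us compare with earlier proofs. The one in \cite{ST} goes through pointwise formulas and kernel estimates for $H^{\pm\sigma}$, for the shifted powers $(H\pm2k)^\sigma$ and for the Hermite-Riesz transforms of first and second order. T. Ma, Stinga, Torrea and C. Zhang \cite{MSTZ} gave a semigroup proof for a class of Schr\"odinger operators in dimension $n\geq3$, for orders below $1$. M. De Le\'on-Contreras and Torrea \cite{DT2} reached orders below $2$ in that setting, using the heat semigroup and a perturbation formula. The closest work, and the simplest proof for all orders that we know of, is their paper \cite{DT1}. There, spaces $\Lambda^s_H$ are defined through the Poisson semigroup $e^{-y\sqrt{H}}$. Estimates on the Poisson kernel are used to identify them with $C^{0,s}_H$ for $s<1$, and to show that, for $s>1$, $u\in\Lambda^s_H$ if and only if all $\partial_{x_i}u$ and $x_iu$ lie in $\Lambda^{s-1}_H$. Positive and negative powers are then treated separately in this scale. The argument below needs no Poisson kernel, no auxiliary scale and no theorem relating consecutive orders. Statement (C1) is essentially contained in \cite{DT1}. We have not found (C2) and (C3) in the literature, although (C3) is what the Euclidean theory suggests.

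The general method is not new. Reading H\"older regularity from a semigroup goes back to M. Taibleson and E. M. Stein \cite[Chapter~V]{Stein}; see \cite{Stinga} for its use with $(-\Delta)^{\pm\sigma}$. The scheme of commuting derivatives with the semigroup, dividing the time into equal steps and splitting a time integral comes from the Schauder theory of Ornstein-Uhlenbeck operators, see G. Da Prato and A. Lunardi \cite{DL} and Lunardi and M. R\"ockner \cite{LR}. The commutation rule for $A_{\pm i}$ is classical, see \cite{Thangavelu}. Our contribution is to run this scheme with the operators $A_{\pm i}$ directly in the spaces $C^{k,\alpha}_H$.

Constants $C$ and $c$ are positive and may depend on $n$, on the exponents and on the lengths of the words involved, but not on $t$, $x$, $h$ or the functions being estimated.

\section{An abstract result}\label{Section:Abstract}

\begin{prop}\label{Prop:sum}
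Let $l\in\N_0$ and $0<\beta\leq1$. Let $v_t(x)$ be a smooth function of $t>0$ and $x\in\Real^n$ such that
\begin{equation}\label{hyp}
\norm{Dv_t}_\infty\leq Kt^{(l+\beta-\abs{D})/2}e^{-t/2},\qquad t>0,~\abs{D}\leq l+2.
\end{equation}
Then $v=\int_0^\infty v_t\,\frac{dt}{t}$ satisfies $\norm{v}_{C^{l,\beta}_H}\leq CK$ if $\beta<1$, and $\norm{v}_{Z^{l+1}_H}\leq CK$ if $\beta=1$.
\end{prop}

\begin{proof}
For $\abs{D}\leq l$ the bound in \eqref{hyp} is integrable against $dt/t$. By \eqref{words} and dominated convergence, $v\in C^l(\Real^n)$ and $Dv=\int_0^\infty Dv_t\,\frac{dt}{t}$.

Fix $D$ with $\abs{D}\leq l$ and put $w_t=Dv_t$. Since $t^ae^{-t/2}$ is bounded for each $a\geq0$, \eqref{hyp} and \eqref{words} give
$$(1+\abs{x})^j\abs{w_t(x)}+\abs{\nabla^jw_t(x)}\leq CKt^{(\beta-j)/2},\qquad j=0,1,2.$$
For $j=1,2$ and $\rho>0$ let $m_j(t,\rho)=\min\set{t^{\beta/2},\rho^jt^{(\beta-j)/2}}$. If $j>\beta$, splitting at $t=\rho^2$ we get
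\begin{equation}\label{integral}
\int_0^\infty m_j(t,\rho)\,\frac{dt}{t}=\Big(\frac{2}{\beta}+\frac{2}{j-\beta}\Big)\rho^\beta.
\end{equation}
When $\beta<1$, we integrate the inequalities
$$\abs{w_t(x)}\leq CKm_1\big(t,(1+\abs{x})^{-1}\big),\qquad\abs{w_t(x+h)-w_t(x)}\leq CKm_1(t,\abs{h}),$$
and obtain $[Dv]_{M^\beta}+[Dv]_{C^{0,\beta}}\leq CK$. When $\beta=1$, the same inequalities with $m_2$ in place of $m_1$, and the second difference in place of the first, give $[Dv]_{M^1}+[Dv]_Z\leq CK$.
\end{proof}

\section{The operators}\label{Section:Operators}

The Hermite functions $h_\nu$, $\nu\in\N_0^n$, satisfy $Hh_\nu=\lambda_\nu h_\nu$ with $\lambda_\nu=2\abs{\nu}+n$. The map $f\mapsto(\langle f,h_\nu\rangle)_\nu$ is an isomorphism of $\mathcal{S}$ onto the space of rapidly decreasing sequences \cite[Appendix to V.3]{RS}. In particular, a tempered distribution is determined by its Hermite coefficients.

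\subsection*{The heat semigroup: $e^{-tH}$}

By Mehler's formula \cite{Thangavelu}, the semigroup $e^{-tH}$, which multiplies $h_\nu$ by $e^{-t\lambda_\nu}$, has the symmetric kernel
\begin{equation}\label{Mehler}
G_t(x,z)=(2\pi\sinh2t)^{-n/2}\exp\Big(-\frac{\abs{x-z}^2}{4\tau}-\frac{\tau\abs{x+z}^2}{4}\Big),\qquad\tau=\tanh t.
\end{equation}
Integration in $z$ gives
\begin{equation}\label{heat1}
e^{-tH}1(x)=(\cosh2t)^{-n/2}e^{-\frac12\abs{x}^2\tanh2t},
\end{equation}
so $\norm{e^{-tH}u}_\infty\leq2^{n/2}e^{-nt}\norm{u}_\infty$. Since $G_t\in\mathcal{S}(\Real^{2n})$, the operator $e^{-tH}$ maps $L^\infty$ continuously into $\mathcal{S}$. Writing $e^{-tH}=e^{-\varepsilon H}e^{-(t-\varepsilon)H}$ we see that, for every word $D$,
\begin{equation}\label{large}
\norm{De^{-tH}u}_\infty\leq C_\varepsilon e^{-nt}\norm{u}_\infty,\qquad t\geq\varepsilon>0.
\end{equation}

\begin{prop}\label{Prop:heat}
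Let $k\in\N_0$, $0<\alpha\leq1$ and $u\in C^{k,\alpha}_H$. For every word $D$ with $\abs{D}\geq k+1$,
$$\norm{De^{-tH}u}_\infty\leq Ct^{(k+\alpha-\abs{D})/2}e^{-t/2}\norm{u}_{C^{k,\alpha}_H},\qquad t>0.$$
\end{prop}

\begin{proof}
For $t\geq1$ this follows from \eqref{large}. Let $t\leq1$ and write $D=A_{i_1}\cdots A_{i_j}D_0$, where $\abs{D_0}=k$ and $j=\abs{D}-k\geq1$. We split $e^{-tH}$ into $j$ equal factors and use the commutation rule of Lemma \ref{Lem:first}(a) to get
$$De^{-tH}u=e^{\theta t}\big(A_{i_1}e^{-\frac tjH}\big)\cdots\big(A_{i_j}e^{-\frac tjH}\big)D_0u,\qquad\abs{\theta}\leq2\abs{D}.$$
The rule is applied only to Schwartz functions and to functions $D'u$ with $\abs{D'}<k$, which are bounded and have bounded gradient. Now $D_0u\in C^{0,\alpha}_H$. By Lemma \ref{Lem:first}(b), the rightmost factor maps $C^{0,\alpha}_H$ into $L^\infty$ with norm at most $Ct^{(\alpha-1)/2}$, and each of the other $j-1$ factors has norm at most $Ct^{-1/2}$ on $L^\infty$. The product of these bounds is $Ct^{(\alpha-j)/2}=Ct^{(k+\alpha-\abs{D})/2}$.
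\end{proof}

\subsection*{The fractional powers: $H^\sigma$, $\sigma\in\Real$}

The operator $H^\sigma f=\sum_\nu\lambda_\nu^\sigma\langle f,h_\nu\rangle h_\nu$ is continuous and symmetric on $\mathcal{S}$, so it extends to $\mathcal{S}'$ by duality. Thus $H^\sigma u$ is the tempered distribution with coefficients $\lambda_\nu^\sigma\langle u,h_\nu\rangle$. This is the distribution that the pointwise formulas of \cite[Section 3]{ST} represent. We use a different formula for it.

\begin{prop}\label{Prop:formula}
Let $u\in L^\infty$, $\sigma\in\Real$, and let $N>\sigma$ be a positive integer. If the integral of $t^{N-\sigma}\norm{H^Ne^{-tH}u}_\infty$ against $dt/t$ is finite, then
\begin{equation}\label{formula}
H^\sigma u=\frac{1}{\Gamma(N-\sigma)}\int_0^\infty t^{N-\sigma}H^Ne^{-tH}u\,\frac{dt}{t}.
\end{equation}
\end{prop}

\begin{proof}
By Fubini's Theorem and the symmetry of $H$ and $e^{-tH}$, the pairing of the right hand side with $h_\nu$ is
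\[
\frac{\langle u,h_\nu\rangle}{\Gamma(N-\sigma)}\int_0^\infty t^{N-\sigma}\lambda_\nu^Ne^{-t\lambda_\nu}\,\frac{dt}{t}=\lambda_\nu^\sigma\langle u,h_\nu\rangle.\qedhere
\]
\end{proof}

\section{Proofs of the main results}\label{Section:Proofs}

\subsection{Proof of Theorems A and B}

Both theorems, and also (C1), are cases of the following one.

\begin{thm}\label{Thm:all}
Let $\sigma\in\Real$, $k,l\in\N_0$ and $\alpha,\beta\in(0,1]$ satisfy $k+\alpha-2\sigma=l+\beta$. Then $H^\sigma$ is bounded from $C^{k,\alpha}_H$ into $C^{l,\beta}_H$ if $\beta<1$, and into $Z^{l+1}_H$ if $\beta=1$.
\end{thm}

\begin{proof}
Take $N=k+1$, which exceeds $\sigma$ because $2\sigma<k+\alpha$. For $u\in C^{k,\alpha}_H$ put
$$v_t=\frac{t^{N-\sigma}}{\Gamma(N-\sigma)}\,H^Ne^{-tH}u.$$
For any word $D$, \eqref{words} shows that $DH^N$ is a linear combination of words of length $\abs{D}+2N\geq k+1$. Hence Proposition \ref{Prop:heat} gives
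$$\norm{Dv_t}_\infty\leq Ct^{N-\sigma}t^{(k+\alpha-\abs{D}-2N)/2}e^{-t/2}\norm{u}_{C^{k,\alpha}_H}=Ct^{(l+\beta-\abs{D})/2}e^{-t/2}\norm{u}_{C^{k,\alpha}_H}.$$
The case $\abs{D}=0$ allows us to apply Proposition \ref{Prop:formula}, so $H^\sigma u=\int_0^\infty v_t\,\frac{dt}{t}$. Proposition \ref{Prop:sum} finishes the proof.
\end{proof}

\begin{rem}
A word $D$ of length $m$ maps $C^{k+m,\alpha}_H$ into $C^{k,\alpha}_H$ by definition. So the Hermite-Riesz transforms $DH^{-m/2}$ are bounded on $C^{k,\alpha}_H$ for $0<\alpha<1$. The cases $k=0$, $m=1,2$, which are a step of the proof in \cite[Theorem 4.1]{ST}, are here a consequence.
\end{rem}

\subsection{Proof of Theorem C}

Part (C1) has just been proved.

In (C2) we have $\alpha=1$ and $l=k+2$. Let $v=H^{-1}u$. By (C1), $(1+\abs{x})Dv$ is bounded for $\abs{D}\leq l$. By \eqref{words}, $x^av^{(b)}$ is then bounded whenever $a+b\leq l+1$ and $b\leq l$. Differentiating $v''=x^2v-u$ in the sense of distributions, we find that
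$$v^{(l+1)}=(x^2v)^{(l-1)}-u^{(k+1)}$$
is bounded as well, because $u^{(k)}$ is Lipschitz. All these bounds are at most $C\norm{u}_{C^{k,1}_H}$. If $\abs{D}=l$, then $(Dv)'$ is a linear combination of the functions $x^av^{(b)}$ with $a+b\leq l+1$. Hence $[Dv]_{C^{0,1}}\leq C\norm{u}_{C^{k,1}_H}$, and (C2) follows.

For (C3), put $s=k+\alpha$ and $r=l+1$, so that $s-r=2\sigma$. We take $u(x)=\Omega(x)e^{-\abs{x}^2/2}$, where the function $\Omega$ and an auxiliary polynomial $P$ are given by
\begin{align*}
P(x)&=x^r,&\Omega(x)&=\max\set{x,0}^s,&&\hbox{if }n=1,\\
P(x)&=\operatorname{Re}(x_1+\mathrm{i}x_2)^r,&\Omega(x)&=\abs{x}^{2\sigma}P(x),&&\hbox{if }n\geq2.
\end{align*}
In both cases $\Omega$ is homogeneous of degree $s$ and smooth away from the origin. So $\Omega\in C^k$, and its derivatives of order $k$ are homogeneous of degree $\alpha$. Such functions have finite $C^{0,\alpha}$ seminorm: use their size when $\abs{h}\geq\abs{x}/2$, and the Mean Value Theorem otherwise. As $u$ and all its derivatives decay rapidly at infinity, $u\in C^{k,\alpha}_H$.

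Write $P(A)=P(A_1,\ldots,A_n)$, a linear combination of words of length $r$. By Lemma \ref{Lem:exact},
$$g(t):=P(A)e^{-tH}u(0)=\kappa\,e^{-(n+2r)t}(1-e^{-4t})^\sigma,\qquad\kappa=\pi^{-n/2}\int_{\Real^n}\Omega(y)\,P(-\nabla)e^{-\abs{y}^2}\,dy.$$
We claim that $\kappa>0$. If $n\geq2$, this holds because $P(-\nabla)e^{-\abs{y}^2}=2^rP(y)e^{-\abs{y}^2}$, which follows from $(\partial_{y_1}+\mathrm{i}\partial_{y_2})(y_1+\mathrm{i}y_2)=0$. If $n=1$, then $\sigma>-1$, so $s-r+2>0$, and $r-1$ integrations by parts give
$$\sqrt{\pi}\,\kappa=\prod_{j=0}^{r-2}(s-j)\cdot\int_0^\infty2y^{2\sigma+2}e^{-y^2}\,dy>0.$$

Let $\varepsilon>0$. Comparing Hermite coefficients, $e^{-\varepsilon H}H^\sigma u=H^\sigma e^{-\varepsilon H}u$. We apply \eqref{formula} with $N=1$ to $e^{-\varepsilon H}u$ and differentiate under the integral sign. Both steps are justified by \eqref{large}. Since $He^{-tH}u=-\partial_te^{-tH}u$, we obtain
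\begin{equation}\label{blow}
P(A)e^{-\varepsilon H}H^\sigma u(0)=-\frac{1}{\Gamma(1-\sigma)}\int_0^\infty g'(t+\varepsilon)\,t^{-\sigma}\,dt.
\end{equation}
As $t\to0$, $g'(t)\sim\kappa\sigma4^\sigma t^{\sigma-1}$. Choose $\delta>0$ such that $g'(t)/\sigma\geq ct^{\sigma-1}$ on $(0,2\delta)$, and let $\varepsilon\to0$. The part of the integral in \eqref{blow} over $(\delta,\infty)$ stays bounded, since $g'$ decays exponentially. The part over $(0,\delta)$ has absolute value at least
$$c\abs{\sigma}\int_0^\delta(t+\varepsilon)^{\sigma-1}t^{-\sigma}\,dt,$$
which tends to infinity by monotone convergence. But if $H^\sigma u$ belonged to $C^{l,1}_H$, Proposition \ref{Prop:heat}, applied to it with words of length $l+1$, would bound the left hand side of \eqref{blow} uniformly in $\varepsilon$. Therefore $H^\sigma u\notin C^{l,1}_H$.\qed

\section{Computational Lemmas}\label{Section:Lemmas}

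\begin{lem}\label{Lem:first}
Let $1\leq i\leq n$.
\begin{enumerate}[(a)]
\item If $u\in C^1(\Real^n)$ is bounded and has bounded gradient, then
$$A_{\pm i}e^{-tH}u=e^{\mp2t}e^{-tH}A_{\pm i}u,\qquad t>0.$$
\item If $0<t\leq1$ and $0<\alpha\leq1$, then
$$\norm{A_{\pm i}e^{-tH}u}_\infty\leq Ct^{-1/2}\norm{u}_\infty,\qquad\norm{A_{\pm i}e^{-tH}u}_\infty\leq Ct^{(\alpha-1)/2}\norm{u}_{C^{0,\alpha}_H}.$$
\end{enumerate}
\end{lem}

\begin{proof}
Put $p=(x-z)/(2\sqrt{\tau})$ and $q=\sqrt{\tau}(x+z)/2$. Then $G_t=(2\pi\sinh2t)^{-n/2}e^{-\abs{p}^2-\abs{q}^2}$, $x=q/\sqrt{\tau}+\sqrt{\tau}p$ and $z=q/\sqrt{\tau}-\sqrt{\tau}p$. Differentiation gives
\begin{equation}\label{AG}
(\pm\partial_{x_i}+x_i)G_t=\frac{1\mp\tau}{\sqrt{\tau}}\,(q_i\mp p_i)G_t,\qquad(\mp\partial_{z_i}+z_i)G_t=\frac{1\pm\tau}{\sqrt{\tau}}\,(q_i\mp p_i)G_t.
\end{equation}
Since $(1\mp\tau)/(1\pm\tau)=e^{\mp2t}$, an integration by parts in $z$ proves (a).

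For $t\leq1$ we have $ct\leq\tau\leq t$. So the first identity in \eqref{AG} shows that the kernel $K_t$ of $A_{\pm i}e^{-tH}$ satisfies
$$\abs{K_t(x,z)}\leq Ct^{-(n+1)/2}e^{-\abs{p}^2/2}\leq Ct^{-(n+1)/2}e^{-\abs{x-z}^2/(8t)}.$$
This gives the first bound in (b). For the second, write
$$A_{\pm i}e^{-tH}u(x)=\int_{\Real^n}K_t(x,z)\big(u(z)-u(x)\big)\,dz+u(x)\,A_{\pm i}e^{-tH}1(x).$$
The integral is at most $Ct^{(\alpha-1)/2}[u]_{C^{0,\alpha}}$ in absolute value. By \eqref{heat1},
$$\abs{A_{\pm i}e^{-tH}1(x)}\leq2\abs{x}e^{-ct\abs{x}^2}\leq Ct^{(\alpha-1)/2}\abs{x}^\alpha,$$
so the last term is at most $Ct^{(\alpha-1)/2}[u]_{M^\alpha}$ in absolute value.
\end{proof}

The remaining Lemma is used only for the counterexamples in (C3).

\begin{lem}\label{Lem:exact}
Let $\Omega$ be continuous and homogeneous of degree $s>0$, let $P$ be a homogeneous polynomial of degree $r$, and let $u=\Omega e^{-\abs{x}^2/2}$. Then
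$$P(A)e^{-tH}u(0)=e^{-(n+2r)t}(1-e^{-4t})^{(s-r)/2}\,\pi^{-n/2}\int_{\Real^n}\Omega(y)\,P(-\nabla)e^{-\abs{y}^2}\,dy.$$
\end{lem}

\begin{proof}
Put $a=e^{-2t}$ and $b=\sqrt{1-a^2}$. Since $\tau=(1-a)/(1+a)$, formula \eqref{Mehler} can be written as
$$G_t(x,z)=e^{-nt}(\pi b^2)^{-n/2}\exp\Big(\frac{\abs{z}^2-\abs{x}^2}{2}-\frac{\abs{z-ax}^2}{b^2}\Big).$$
The change of variables $z=by$ gives
$$e^{-tH}u(x)=e^{-nt}b^se^{-\abs{x}^2/2}\Phi(ax/b),\qquad\Phi(x)=\pi^{-n/2}\int_{\Real^n}\Omega(y)e^{-\abs{y-x}^2}\,dy.$$
For $1\leq i\leq n$ we have $A_i(e^{-\abs{x}^2/2}f)=e^{-\abs{x}^2/2}\partial_{x_i}f$. Hence $P(A)e^{-tH}u(0)=e^{-nt}a^rb^{s-r}P(\nabla)\Phi(0)$, which is the stated formula.
\end{proof}

\end{document}
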